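\documentclass{amsart}

\usepackage{amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Isom}{\mathrm{Isom}}
\newcommand{\GH}{\overset{GH}\longrightarrow}

\title[Short generators and scaling nonvanishing actions]{A direct bound on short generators for scaling nonvanishing actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pan and Rong bounded the number of short generators of an abelian fundamental group at a prescribed point, assuming a lower Ricci curvature bound, a non-collapsed universal cover, and a scaling nonvanishing deck action. We give a short proof of their theorem. Limit spaces enter only to exclude small subgroups; the rest consists of two elementary lemmas on integer combinations of commuting isometries. The same method gives a short proof of their dimension monotonicity of symmetries.
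\end{abstract}

\maketitle

Let $(M,p)$ be a complete $n$-manifold with Riemannian universal cover $(\widetilde M,\tilde p)$, and let $S(p,R)$ be the set of Gromov's short generators of $\pi_1(M,p)$ that are shorter than $R$. We are interested in uniform bounds on $\#S(p,R)$.

Gromov obtained such a bound from a lower bound on sectional curvature \cite{Gro78}. For Ricci curvature, Kapovitch and Wilking obtained one at a well chosen point near $p$ \cite{KW11}. A bound at $p$ itself would imply Milnor's conjecture that open manifolds with $\Ric\ge0$ have finitely generated fundamental groups \cite{Mi68}, and this is now known to fail \cite{BNS25,WY26}. When $\widetilde M$ has Euclidean volume growth, finite generation has been proved if the tangent cone at infinity of $\widetilde M$ is unique \cite{Pan19}, and in dimensions four and five \cite{HH25,Hu26}. Pan and Rong \cite{PR18} proved it in every dimension under the following condition on the deck transformations. For an isometry $g$ of a space with base point $p$, write
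$$|g|=d(gp,p),\qquad \|g\|_r=r^{-1}\sup_{y\in B_r(p)}d(gy,y).$$

\begin{defn}\cite{PR18}
Let $\Phi$ be a positive function on $(0,\infty)$. An isometric action of a group $\Gamma$ is \textit{scaling $\Phi$-nonvanishing at $p$} if, for all $g\in\Gamma$, $\epsilon>0$ and $r\in(0,1]$,
\begin{equation}\label{nv}
\|g\|_r<\Phi(\epsilon)\quad\Longrightarrow\quad \|g\|_s<\epsilon\ \text{ for all } s\in[r,1].
\end{equation}
\end{defn}

This is the contrapositive of the formulation in \cite{PR18}. Our purpose is to give a simple proof of the main result of that paper and of its consequence for open manifolds.

\begin{thm}\cite[Theorem 0.4]{PR18}\label{main_sg}
Suppose that $(M,p)$ is a complete $n$-manifold with
$$\Ric\ge-(n-1),\quad \vol(B_1(\tilde p))\ge v>0,$$
that $\pi_1(M,p)$ is abelian, and that its action on $\widetilde M$ is scaling $\Phi$-nonvanishing at $\tilde p$. Then for every $R>0$, $\#S(p,R)$ is bounded by a constant $C(n,R,v,\Phi)$.
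\end{thm}

\begin{thm}\cite[Theorem 0.5]{PR18}\label{main_milnor}
Suppose that $M$ is an open manifold with $\Ric\ge0$ whose universal cover has Euclidean volume growth, and that the deck action on $R^{-1}\widetilde M$ is scaling $\Phi$-nonvanishing at $\tilde p$, with the same $\Phi$ for every $R\ge1$. Then $\pi_1(M)$ is finitely generated.
\end{thm}

In \cite{PR18}, Theorem \ref{main_sg} is deduced from the next statement by an induction on limit groups.

\begin{thm}\cite[Theorems 0.9 and 3.1]{PR18}\label{main_dim}
Consider complete $n$-manifolds $(M_i,p_i)$ with $\Ric\ge-(n-1)$ and $\vol(B_1(p_i))\ge v>0$, and closed abelian groups $\Gamma_i\subseteq\Isom(M_i)$ whose actions are scaling $\Phi$-nonvanishing at $p_i$. Suppose that $r_i\to0$ and
$$(M_i,p_i,\Gamma_i)\GH(X,p,G),\qquad (r_i^{-1}M_i,p_i,\Gamma_i)\GH(X',p',G').$$
Then\\
(1) $\dim G'\le\dim G$;\\
(2) every compact subgroup of $G'$ is isomorphic to a subgroup of $G$ that fixes $p$.
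\end{thm}

The original proof of Theorem \ref{main_dim} uses almost subgroups, equivariant tangent cones, Gromov--Hausdorff gaps between group actions, critical rescalings, and a triple induction. We need none of these. Moreover, our proof of Theorem \ref{main_sg} does not pass through Theorem \ref{main_dim} and does not use the Lie structure of limit groups. It also shows that $\Phi$ matters only through one value $\Phi(\epsilon)$, where $\epsilon=\epsilon(n,v)$.

Here is the idea. Given commuting isometries $g_1,\dots,g_m$, written additively, put
$$\phi(x)=\lfloor x_1\rfloor g_1+\dots+\lfloor x_m\rfloor g_m,\qquad x\in\R^m.$$
At every scale where the $g_j$ are small, $\phi$ is almost a homomorphism. Call $x$ slow if the path $t\mapsto\phi(tx)$, $0\le t\le1$, stays small at scale $1$. If $m$ is large, a packing argument produces arbitrarily long slow vectors (Lemma \ref{long}). If a large multiple of $x$ is slow, then the absence of small subgroups forces $\phi(x)$ to be small at lower scales too (Lemma \ref{descent}). The key point is that an integer coordinate causes no rounding error. For $x=(x_1,\dots,x_{j-1},1,0,\dots,0)$ we can therefore descend as long as $g_1,\dots,g_{j-1}$ are small, however large $g_j$ becomes. This yields a very short element of the coset $g_j+\langle g_1,\dots,g_{j-1}\rangle$, which is impossible when the $g_j$ are suitable differences of short generators.

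Several ingredients are not new. The uniform absence of small subgroups is \cite[Theorem 0.8]{PR18}; we include a proof, which follows the method of Cheeger and Colding \cite[Section 4]{CC00} as that of Pan and Rong does. Lemma \ref{descent} takes the place of their observation that scaling nonvanishing excludes small almost subgroups. Measuring an element by the time its powers take to leave a neighborhood of the identity, and obtaining one-parameter subgroups as limits of such powers, are ideas from the work of Gleason and Yamabe on Hilbert's fifth problem. See \cite{BGT12}, and see \cite{Za20,Wa23,NSZ25} for their use in equivariant convergence. The vectors in Lemma \ref{long} are chosen as in Riesz's lemma on normed spaces.

Section 4, which proves Theorems \ref{main_sg} and \ref{main_milnor}, can be read directly after Section 2.

\tableofcontents

\section{Preliminaries}

We fix $n\ge2$ and $v>0$. Let $\mathcal M(n,v)$ be the class of pointed Gromov--Hausdorff limits of complete $n$-manifolds $(M,p)$ with $\Ric\ge-(n-1)$ and $\vol(B_1(p))\ge v$. It is sequentially compact. By the Bishop--Gromov inequality, there is $v'=v'(n,v)>0$ such that $(r^{-1}X,p)\in\mathcal M(n,v')$ whenever $(X,p)\in\mathcal M(n,v)$ and $r\in(0,1]$.

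Let $\theta(x,s)$ be the Hausdorff measure $\mathcal H^n(B_s(x))$ divided by the volume of an $s$-ball in hyperbolic $n$-space. We use the following standard facts, and only in the proof of Proposition \ref{nss}.

\begin{thm}[Colding, Cheeger--Colding]\label{CC}
For spaces in $\mathcal M(n,v)$:\\
(1) \cite{Co97,CC97} $\theta(x,s)\in(0,1]$ is non-increasing in $s$. It is continuous in $(x,s)$, also along convergent sequences of spaces.\\
(2) \cite{Co97,CC96} If $x_i\in X_i$, $s_i\le1$, $\theta(x_i,s_i)\to1$ and $\epsilon_i\to0$, then $((\epsilon_is_i)^{-1}X_i,x_i)$ converges to $(\R^n,0)$.\\
(3) \cite[Section 6]{CC97} $\lim_{s\to0}\theta(x,s)=1$ for all $x$ outside a set of Hausdorff dimension at most $n-2$.\\
(4) \cite[Section 3]{CC00} The complement of a closed set of Hausdorff dimension at most $n-2$ is connected and dense.
\end{thm}

Along a convergent sequence of pointed spaces, isometries $g_i$ with $|g_i|$ bounded subconverge to an isometry of the limit. This convergence respects products and $\|\cdot\|_1$. Closed groups of isometries subconverge to the closed group formed by all such limits \cite{FY92}.

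The following properties are immediate from the definition, where $r\le s$:
$$\|gh\|_r\le\|g\|_r+\|h\|_r,\quad \|g^{-1}\|_r=\|g\|_r,\quad |g|\le r\|g\|_r\le s\|g\|_s.$$

\begin{lem}\label{packing}
For each $\sigma>0$ there is an integer $N(n,\sigma)$ with the following property. Let $(M,p)$ be a complete $n$-manifold with $\Ric\ge-(n-1)$, and let $r\in(0,1]$. Any list of $N(n,\sigma)$ isometries $g_a$ with $|g_a|\le r$ has two entries with $a<b$ and $\|g_a^{-1}g_b\|_r<\sigma$.
\end{lem}

\begin{proof}
We may assume $\sigma\le1$. By Bishop--Gromov, $B_{3r}(p)$ has a $(\sigma r/5)$-dense subset $Z$ with at most $k=k(n,\sigma)$ points. Each $g_a$ is $(\sigma r/5)$-close on $Z\cap B_{2r}(p)$ to a map $Z\cap B_{2r}(p)\to Z$. Among $k^k+1$ isometries, two give the same map, and these two are $(4\sigma r/5)$-close on $B_r(p)$.
\end{proof}

The \textit{short generators} $\gamma_1,\gamma_2,\dots$ of $\pi_1(M,p)$ are chosen successively \cite{Gro78}: $\gamma_b$ minimizes the length $|\gamma|=d(\gamma\tilde p,\tilde p)$ among the elements outside $\langle\gamma_1,\dots,\gamma_{b-1}\rangle$. The process stops only if the whole group has been generated. Thus $0<|\gamma_1|\le|\gamma_2|\le\cdots$, and
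\begin{equation}\label{short}
\gamma\notin\langle\gamma_1,\dots,\gamma_{b-1}\rangle\quad\Longrightarrow\quad|\gamma|\ge|\gamma_b|.
\end{equation}

\section{Volume, displacement, and commuting isometries}

In Section 2.1 we turn the volume bound into an estimate on the powers of one isometry. In Section 2.2 we derive our two main lemmas from this estimate.

\subsection{No small subgroup}

For a group $H$ of isometries of $(X,p)$, put
$$\|H\|_{x,s}=s^{-1}\sup\{d(hy,y)\ |\ h\in H,\ y\in B_s(x)\},\qquad \|H\|_1=\|H\|_{p,1}.$$
If $H$ has bounded orbits, then $\|H\|_{x,s}$ is continuous in $(x,s)$, because $X$ is a length space and $y\mapsto\sup_{h}d(hy,y)$ is $2$-Lipschitz.

\begin{prop}\label{nss}
There is $\delta_0(n,v)>0$ such that $\|H\|_1>\delta_0(n,v)$ for every nontrivial group $H$ of isometries of a space $(X,p)\in\mathcal M(n,v)$.
\end{prop}

\begin{proof}
\textbf{Step 1:} There is $\epsilon=\epsilon(n,v)\in(0,1)$ such that, for all $X$ and $H$, we have $\|H\|_{x,\epsilon s}\ne1/4$ whenever $s<1$ and $\theta(x,s)>1-\epsilon$.

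Otherwise take counterexamples with $\epsilon_i\to0$ and rescale them by $(\epsilon_is_i)^{-1}$. By Theorem \ref{CC}(2), we obtain in the limit a compact group $H\subseteq\Isom(\R^n)$ with $\|H\|_{0,1}=1/4$. It fixes the center of mass $c$ of the orbit of $0$, and $|c|\le1/4$. A nontrivial orthogonal map has a power that turns some vector through an angle of at least $\pi/2$. Hence $H$ moves some point at distance $1/2$ from $c$ by at least $\sqrt2/2$. This point lies in $B_1(0)$, a contradiction.

\textbf{Step 2:} Suppose that the proposition fails. Then there are $(X_i,p_i)\to(X,p)$ in $\mathcal M(n,v)$ and nontrivial groups $H_i$ with $\|H_i\|_1\to0$. Consider the open sets
$$W_i=\{(x,s)\in X_i\times(0,1)\ |\ \theta(x,s)>1-\epsilon\}.$$
The projection $U_i\subseteq X_i$ of $W_i$ is open, so it is connected and dense by Theorem \ref{CC}(3)(4). The fiber over $x\in U_i$ is an interval $(0,s_x)$. Therefore $W_i$ is connected.

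Choose $y\in B_{1/2}(p)$ and $t<1/4$ with $\theta(y,t)>1-\epsilon$, and let $y_i\in X_i$ converge to $y$. For large $i$, we have $(y_i,t)\in W_i$ and $\|H_i\|_{y_i,\epsilon t}\le\|H_i\|_1/(\epsilon t)<1/4$. By Step 1 and connectedness, $\|H_i\|_{x,\epsilon s}<1/4$ for all $(x,s)\in W_i$. Letting $s\to0$, we see that $H_i$ fixes every point of the dense set $U_i$. So $H_i$ is trivial, a contradiction.
\end{proof}

From now on, we fix
$$\delta=\delta(n,v)=\tfrac15\min\{\delta_0(n,v'),1\}.$$

\begin{cor}\label{powers}
There is a positive integer $L=L(n,v)$ such that for every isometry $g$ of a space $(X,p)\in\mathcal M(n,v)$ and every $r\in(0,1]$,
$$\|g^k\|_r\le5\delta\ \text{ for } k=1,\dots,L\quad\Longrightarrow\quad\|g\|_r\le\delta.$$
\end{cor}

\begin{proof}
Otherwise take counterexamples with $L\to\infty$, rescale them by $r^{-1}$, and pass to a limit. We obtain an isometry $g$ of a space in $\mathcal M(n,v')$ with $\|g\|_1\ge\delta$ and $\|\langle g\rangle\|_1\le5\delta$. This contradicts Proposition \ref{nss}.
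\end{proof}

\subsection{Slow vectors}

Let $(M,p)$ be a complete $n$-manifold with $\Ric\ge-(n-1)$ and $\vol(B_1(p))\ge v$, and let $g_1,\dots,g_m$ be commuting isometries of $M$. In the rest of the paper, abelian groups are written additively. For $x\in\R^m$, put
$$\phi(x)=\sum_{j=1}^m\lfloor x_j\rfloor g_j.$$
For finitely many vectors $y_a\in\R^m$ and integers $c_a$, we have at every scale $s$
\begin{equation}\label{round}
\Big\|\phi\Big(\sum_a c_ay_a\Big)-\sum_a c_a\phi(y_a)\Big\|_s\le\Big(\sum_a|c_a|\Big)\sum_{j\in J}\|g_j\|_s,
\end{equation}
where $J$ is the set of those $j$ for which some $y_a$ has a non-integer $j$-th coordinate. Indeed, the coefficient of $g_j$ on the left is $\lfloor\sum_ac_a\{y_{a,j}\}\rfloor$, where $\{\cdot\}$ is the fractional part.

\begin{defn}
The set of \textit{slow vectors} of $g_1,\dots,g_m$ is
$$\Sigma=\{x\in\R^m\ |\ \|\phi(tx)\|_1\le4\delta\text{ for all }t\in[0,1]\}.$$
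Regarding $\R^j$ as the span of the standard basis vectors $e_1,\dots,e_j$, we define the \textit{heights}
$$h_j=\sup\{x_j\ |\ x\in\Sigma\cap\R^j\},\qquad j=1,\dots,m.$$
\end{defn}

The set $\Sigma$ is star-shaped about $0$. If $\|g_j\|_1\le4\delta$, then $e_j\in\Sigma$ and so $h_j\ge1$.

The first lemma passes from scale $1$ to a lower scale, giving up a factor $L$ in time for each factor $4$ in scale.

\begin{lem}\label{descent}
Let $x\in\R^m$ and $r\in(0,1]$, and let $q$ be a positive integer with $4^{-q}\le r$. Suppose that $L^qx\in\Sigma$ and that
$$\sum_{j:\,x_j\notin\Z}\|g_j\|_s\le\delta/L\quad\text{for all }s\in[r,1].$$
Then $\|\phi(x)\|_r\le4\delta$.
\end{lem}

\begin{proof}
Put $s_i=r^{i/q}$, so that $s_{i+1}\le s_i\le4s_{i+1}$. We show by induction on $i=0,\dots,q$ that
$$\|\phi(lx)\|_{s_i}\le4\delta\quad\text{for } l=1,\dots,L^{q-i}.$$
The case $i=0$ holds because $L^qx\in\Sigma$, and the case $i=q$ is the lemma. Assume the statement for some $i<q$, and let $l\le L^{q-i-1}$. For $k=1,\dots,L$, \eqref{round} gives
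$$\|k\phi(lx)\|_{s_i}\le\|\phi(klx)\|_{s_i}+\delta\le5\delta.$$
By Corollary \ref{powers}, $\|\phi(lx)\|_{s_i}\le\delta$. Hence $\|\phi(lx)\|_{s_{i+1}}\le4\delta$.
\end{proof}

The second lemma supplies long slow vectors. It involves scale $1$ only.

\begin{lem}\label{long}
If $m\ge N(n,\delta/(2L))$ and $\sum_j\|g_j\|_1\le\delta/(6L)$, then some height $h_j$ is infinite.
\end{lem}

\begin{proof}
Suppose that all heights are finite. For each $j$, choose $w_j\in\Sigma\cap\R^j$ whose $j$-th coordinate exceeds $h_j/2$. For $\tau\in[0,1/L]$ and $k=1,\dots,L$, \eqref{round} gives $\|k\phi(\tau w_j)\|_1\le\|\phi(k\tau w_j)\|_1+\delta\le5\delta$. By Corollary \ref{powers},
$$\|\phi(\tau w_j)\|_1\le\delta\quad\text{for all }\tau\in[0,1/L].$$
In particular, Lemma \ref{packing} applies to the elements $\phi(w_j/L)$. It provides $a<b$ with
$$\|\phi(w_b/L)-\phi(w_a/L)\|_1<\delta/(2L).$$

Write any $t\in[0,2]$ as $k/L+\tau$, with $k\in\{0,\dots,2L\}$ and $\tau\in[0,1/L]$. Then
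$$t(w_b-w_a)=k(w_b/L)-k(w_a/L)+(\tau w_b)-(\tau w_a).$$
Applying \eqref{round} to these four vectors, we get
$$\|\phi(t(w_b-w_a))\|_1\le k\cdot\frac{\delta}{2L}+\delta+\delta+(2k+2)\cdot\frac{\delta}{6L}\le4\delta.$$
Thus $2(w_b-w_a)\in\Sigma\cap\R^b$. Since $a<b$, the $b$-th coordinate of this vector exceeds $h_b$, a contradiction.
\end{proof}

\section{Dimension monotonicity}

This section proves Theorem \ref{main_dim} and is not used in Section 4.

Both $X$ and $X'$ belong to $\mathcal M(n,v')$, and $G$ and $G'$ are abelian Lie groups \cite[Section 4]{CC00}. By Proposition \ref{nss}, neither has a nontrivial subgroup $H$ with $\|H\|_1\le5\delta$. In particular, $\|\cdot\|_1$ vanishes only at the identity. Since $\|\cdot\|_1$ is continuous and has compact sublevel sets, it defines a complete metric inducing the usual topology on each group. We also note that, by \eqref{nv}, any sequence $g_i\in\Gamma_i$ satisfies
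\begin{equation}\label{nv_seq}
\|g_i\|_{r_i}\to0\quad\Longrightarrow\quad\sup_{s\in[r_i,1]}\|g_i\|_s\to0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main_dim}(1)]
Let $m=\dim G'\ge1$, and identify the Lie algebra of $G'$ with $\R^m$. For a fixed integer $k$, choose $g_{i,1},\dots,g_{i,m}\in\Gamma_i$ with $g_{i,j}\to\exp(e_j/k)$ along the rescaled sequence. Let $\phi_i$ and $\Sigma_i$ be the associated map and set of slow vectors. Then $\phi_i(z)\to\exp(z/k)$ for each $z\in\Z^m$. Letting $k=k_i\to\infty$ slowly enough, we arrange that along the rescaled sequence
$$\phi_i(k_iy_i)\to\exp(y)\quad\text{whenever }y_i\to y\text{ in }\R^m.$$
In particular $\|g_{i,j}\|_{r_i}\to0$, so \eqref{nv_seq} applies to each $g_{i,j}$.

\textbf{Step 1:} $\Sigma_i$ is bounded for all large $i$.

Choose positive integers $q_i$ with $4^{-q_i}\le r_i$. If the claim fails, then along a subsequence there are unit vectors $u_i\to u$ with $ik_iL^{q_i}u_i\in\Sigma_i$. For each $t>0$, Lemma \ref{descent} applies to $x=tk_iu_i$ and $r=r_i$ once $i$ is large. In the limit, $\|\exp(tu)\|_1\le4\delta$. Thus the nontrivial subgroup $\exp(\R u)$ of $G'$ has norm at most $4\delta$, a contradiction.

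\textbf{Step 2:} We construct a continuous homomorphism $\psi:\R^m\to G$.

For large $i$, the heights $h_{i,j}$ of $\Sigma_i$ are positive and finite. Choose $w_{i,j}\in\Sigma_i\cap\R^j$ whose $j$-th coordinate exceeds $h_{i,j}/2$, and put
$$\psi_i(y)=\phi_i\Big(\sum_jy_jw_{i,j}\Big).$$
By \eqref{round}, $\|\psi_i(y+z)-\psi_i(y)-\psi_i(z)\|_1\to0$ uniformly in $y,z$. Also, $\|\psi_i(\tau e_j)\|_1\le4\delta$ for $\tau\in[0,1]$. So $\|\psi_i\|_1$ is uniformly bounded on bounded sets.

If $0\le\tau_i\to0$, then any limit in $G$ of a subsequence of $\psi_i(\tau_ie_j)$ has all its multiples of norm at most $4\delta$, and is therefore trivial. By almost additivity, $\|\psi_i(y_i)-\psi_i(z_i)\|_1\to0$ whenever $y_i-z_i\to0$. As in the Arzel\`a--Ascoli theorem, we pass to a subsequence along which $\psi_i$ converges on $\mathbb Q^m$. The limit extends to a continuous homomorphism $\psi:\R^m\to G$, and $\psi_i(y_i)\to\psi(y)$ whenever $y_i\to y$.

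\textbf{Step 3:} $m\le\dim G$.

Otherwise $\psi$ vanishes on a line. Choose $y$ on this line whose last nonzero coordinate is $y_b=2$. Then $\sup_{t\in[0,1]}\|\psi_i(ty)\|_1\to0$. So for large $i$, the vector $\sum_jy_jw_{i,j}$ lies in $\Sigma_i\cap\R^b$. Its $b$-th coordinate exceeds $h_{i,b}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_dim}(2)]
Fix a non-principal ultrafilter $\omega$. Given $g'\in G'$, choose $g_i\in\Gamma_i$ converging to $g'$ along the rescaled sequence. Then $|g_i|\to0$ on $M_i$, so along the original sequence $g_i$ has an $\omega$-limit $\rho(g')\in G$, which fixes $p$. By \eqref{nv_seq}, $\rho(g')$ does not depend on the choice of $g_i$. Hence $\rho:G'\to G$ is a homomorphism. It is continuous, because $\|g'\|_1<\Phi(\epsilon)$ implies $\|\rho(g')\|_1\le\epsilon$. We show that $\ker\rho$ is torsion-free. Since every nontrivial compact Lie group has torsion, $\rho$ then embeds each compact subgroup of $G'$.

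Suppose that $g'\in\ker\rho$ has finite order $k\ge2$, and choose $g_i$ as above. Let $\phi_i$ and $\Sigma_i$ be associated with the pair $(kg_i,g_i)$, and put $x=(-1/k,1)$. Then
$$\phi_i(tx)=\big(k\lfloor-t/k\rfloor+\lfloor t\rfloor\big)g_i,$$
and the coefficient has absolute value at most $k$. As $\lim_\omega\|g_i\|_1=0$, the whole line $\R x$ lies in $\Sigma_i$ for $\omega$-almost all $i$.

Let $l\in\Z$. The second coordinate of $lx$ is an integer, and \eqref{nv_seq} applies to $kg_i$. So Lemma \ref{descent} gives $\|\phi_i(lx)\|_{r_i}\le4\delta$ for $\omega$-almost all $i$. Along the rescaled sequence, $\phi_i(lx)\to lg'$. Therefore $\|\langle g'\rangle\|_1\le4\delta$, a contradiction.
\end{proof}

\section{Finite generation}

\begin{proof}[Proof of Theorem \ref{main_sg}]
We work on $(\widetilde M,\tilde p)$. By \eqref{short}, $d(\gamma_a\tilde p,\gamma_b\tilde p)\ge|\gamma_b|$ for $a<b$. So the Bishop--Gromov inequality bounds the number of short generators with length in $(1,R)$ in terms of $n$ and $R$. Put
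$$m=N\Big(n,\frac{\delta}{2L}\Big),\qquad\epsilon=\frac{\delta}{6Lm},\qquad Q=N(n,\Phi(\epsilon)).$$
We show that fewer than $mQ$ short generators have length at most $1$.

Suppose not. Put $r_0=|\gamma_1|$ and $r_j=|\gamma_{jQ}|$ for $j=1,\dots,m$, so that
$$0<r_0\le r_1\le\dots\le r_m\le1.$$
For each $j\ge1$, Lemma \ref{packing} gives indices $(j-1)Q<a<b\le jQ$ such that $g_j=\gamma_b-\gamma_a$ satisfies $\|g_j\|_{r_j}<\Phi(\epsilon)$. By \eqref{nv},
\begin{equation}\label{small}
\|g_j\|_s<\epsilon\quad\text{for all }s\in[r_j,1].
\end{equation}
The elements $\gamma_a,g_1,\dots,g_{j-1}$ lie in $\langle\gamma_1,\dots,\gamma_{b-1}\rangle$, while $\gamma_b$ does not. Since $|\gamma_b|\ge r_{j-1}$, \eqref{short} gives
\begin{equation}\label{coset}
|\gamma|\ge r_{j-1}\quad\text{for all }\gamma\in g_j+\langle g_1,\dots,g_{j-1}\rangle.
\end{equation}

Let $\phi$ and $\Sigma$ be associated with $g_1,\dots,g_m$. By \eqref{small} with $s=1$ and Lemma \ref{long}, some height $h_j$ is infinite. Choose a positive integer $q$ with $4^{-q}\le r_{j-1}$. Since $\Sigma$ is star-shaped, there is a vector
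$$x=(x_1,\dots,x_{j-1},1,0,\dots,0)\quad\text{with}\quad L^qx\in\Sigma.$$
Only its first $j-1$ coordinates can fail to be integers, and \eqref{small} gives
$$\sum_{i<j}\|g_i\|_s\le m\epsilon\le\delta/L\quad\text{for all }s\in[r_{j-1},1].$$
By Lemma \ref{descent}, $\|\phi(x)\|_{r_{j-1}}\le4\delta<1$, and so $|\phi(x)|<r_{j-1}$. But $\phi(x)$ lies in $g_j+\langle g_1,\dots,g_{j-1}\rangle$. This contradicts \eqref{coset}.
\end{proof}

Theorem \ref{main_milnor} now follows as in \cite{PR18}, by means of Wilking's reduction.

\begin{thm}\cite{Wi00}\label{Wilking}
The fundamental group of an open manifold with $\Ric\ge0$ is finitely generated provided that all of its abelian subgroups are.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main_milnor}]
Let $A$ be an abelian subgroup of $\pi_1(M,p)$, and choose $v>0$ with $\vol(B_R(\tilde p))\ge vR^n$ for all $R>0$. For every $R\ge1$, Theorem \ref{main_sg} applies to $R^{-1}(\widetilde M/A)$. It shows that at most $C(n,1,v,\Phi)$ short generators of $A$ are shorter than $R$ on $\widetilde M$. This bound does not depend on $R$, so $A$ is finitely generated. Theorem \ref{Wilking} finishes the proof.
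\end{proof}

\end{document}
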